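\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}_4}
\begin{document}
\title{Certifying and Indexing Icosahedral Quasicrystals from Powder Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that icosahedral quasiperiodic order can be established from an exact powder diffraction pattern, with no prior assumption that the sample is ordered. The test consists of an arithmetic condition on the interatomic distances and a number $\kappa\le1$, both read from the pattern. If $\kappa>1/2$, the sample contains an icosahedral component, and this threshold is optimal. The value $\kappa=1$ characterizes ideal icosahedral quasicrystals, whose Bravais class and indexing are then determined. For identical atoms and a spherical window, the pattern determines the entire structure.
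\end{abstract}

\maketitle

Five-fold axes, the signature of an icosahedral quasicrystal, are erased when a diffraction pattern is averaged over orientations. Lu, Deffeyes, Steinhardt and Yao~\cite{lu} asked whether the averaged pattern is nevertheless enough to recognize a quasicrystal. They matched observed lines to an icosahedral template and ranked the matches by an empirical $\chi^2$, and the search that they began led to the first natural quasicrystal~\cite{bindi}. Neural networks trained on simulated patterns now detect icosahedral phases in mixtures~\cite{uryu}. Both methods nominate candidates for confirmation by electron diffraction. Neither shows that some other kind of atomic arrangement could not produce the same pattern.

The uniqueness theorems known to us either need more than powder data or assume the type of order in advance. Distances and their multiplicities determine a three-dimensional lattice among lattices~\cite{schiemann}, but do not determine a crystal with a basis~\cite{wang}. Baake and Moody recover a cut-and-project scheme from the unaveraged autocorrelation~\cite{bm}. Deng and Moody show that unaveraged two- and three-point correlations determine a regular cut-and-project set with real internal space, among cut-and-project sets~\cite{deng}. The two-point correlation alone does not~\cite{homometric}.

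In this paper, we give a test that uses only the powder pattern and provably has no false positives. The competing structures may be periodic, quasiperiodic, amorphous or multiphase. The test accepts the SI, FCI and BCI templates of Ref.~\cite{lu} with arbitrary windows, as well as multispecies models built on nodes and body centers. It also yields the Bravais class and a unique indexing. The theorem concerns exact patterns of static point scatterers. We derive a finite-resolution version, but without explicit constants, and we analyze no measured data.

Let $\tau=(1+\sqrt5)/2$, $K=\mathbb{Q}(\tau)$ and $\OO=\mathbb{Z}[\tau]$, and let a prime denote the conjugation $\tau\to1-\tau$. The ring $\OO$ is a principal ideal domain. Its nonzero nonunits have norm $|\xi\xi'|\ge4$, its totally positive units are the $\tau^{2k}$, and $\OO/2\OO$ is the four-element field $\FF$. Elements of $2\OO$ are called even, and the others odd. We write $q(u)=|u|^2$ and $B(u,v)=2u\cdot v$. With $b=(1,\tau,0)$, the three icosahedral modules~\cite{rmw} are
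\begin{gather}
F=\OO(2,0,0)+\OO(0,2,0)+\OO(\tau^2,\tau,1),\nonumber\\
P=F+\mathbb{Z}b,\qquad I=F+\OO b .
\end{gather}
They are the projections of the face-centered (FCI), simple (SI) and body-centered (BCI) lattices in six dimensions. One checks that $q(F)\subset4\OO$ and $I=\{u:B(u,F)\subset4\OO\}$. The groups between $F$ and $I$ are $F$, $P$, $\tau P$, $\tau^2P$ and $I$. Conjugating the coordinates of $u\in I$ gives its perpendicular image $u^\perp$.

For $t\in\FF$, the square $t^2$ is well defined modulo 4. We say that $\nu\in\OO$ has \emph{type} $t$ if $\nu\equiv-t^2\pmod4$, and that $\nu$ is \emph{admissible} if it has a type. In the notation $\nu=N+M\tau$ of Ref.~\cite{cahn}, this means
\begin{equation}
(N,M)\equiv(0,0),\,(3,0),\,(3,3)\text{ or }(2,1)\pmod 4 .
\end{equation}
Every squared length in $I$ is admissible, and its type identifies $I/F$ with $\FF$.

A \emph{structure} is a random set $X\subset\mathbb{R}^3$ of weighted atoms whose law is translation invariant. The atoms are at least $r_0>0$ apart and have weights $0<w_-\le w_x\le w_+$. A crystal with a random origin is a structure, and so is a statistical mixture of phases. The radial pair measure, written in the squared distance, is
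\begin{equation}
\gamma(E)=\mathbb{E}\sum_{x\in X\cap[0,1]^3}\ \sum_{y\in X,\ |x-y|^2\in E}w_xw_y .
\end{equation}
The powder pattern is its Debye transform,
\begin{equation}
S(Q)=\int\frac{\sin Q\sqrt\nu}{Q\sqrt\nu}\,\gamma(d\nu).
\end{equation}
This is a Fourier transform of radial distributions on $\mathbb{R}^3$, so $S$ and $\gamma$ determine each other (see Ref.~\cite{bfg}). In particular, the pattern gives the weight $G(\nu)=\gamma(\{\nu\})$ of every coordination shell. We assume that the self-scattering $G(0)$ is positive.

A \emph{model} is obtained by giving each of the four cosets of $F$ in $I$ a bounded window, possibly empty, and occupying the sites $x$ for which $x^\perp$ lies in the window. Windows may be divided among finitely many species, and all boundaries have zero volume. The position of the cut is uniformly random. The standard descriptions of Al-Cu-Fe and Al-Pd-Mn, with three windows, have this form~\cite{qg}. We also allow finite unions of such sets, shifted in physical space, provided that they respect a minimum distance and that no squared distance between different members lies in $K$. The last condition holds for almost all shifts.

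\textit{Testing patterns.} A list of lines cannot by itself prove icosahedral order. By a theorem of Maass~\cite{maass}, every totally positive element of $\OO$ is a sum of three squares in $\OO$. The cubic module $2\OO^3\subset F$ therefore has exactly the same vector lengths as $F$, which is the reciprocal module of a BCI quasicrystal. Any finite list of BCI lines, with any intensities, is thus also produced by a smooth positive density of cubic symmetry. A valid test must use the fact that the scatterers are atoms.

Choose a trial unit of length $a$, and measure all distances in that unit. The first part of the test is the following condition.

\smallskip
\noindent(A) \emph{There is a constant $D$ such that every $\nu\in K$ with $G(\nu)>0$ is admissible and has $0\le\nu'\le D^2$.}
\smallskip

\noindent Squared distances outside $K$ are unrestricted, which leaves room for impurity phases. The second part counts the pairs whose conjugate distance is small. With $v(r)=4\pi r^3/3$ and $\delta=1/(80\sqrt5)$, set
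\begin{equation}
\kappa_t(s)=\lim_{R\to\infty}\frac{1}{\delta\,v(R)\,v(s)\,G(0)}
\sum_{\substack{\nu\text{ of type }t\\ \nu\le R^2,\ \nu'\le s^2}}G(\nu),
\label{eq:kappa}
\end{equation}
and put $\kappa_t=\lim_{s\to0}\kappa_t(s)$ and $\kappa=\kappa_0$.

Two atoms are \emph{linked} if their squared distance lies in $K$. A \emph{component} is a maximal set of mutually linked atoms that has positive upper density. It is \emph{icosahedral} if its interatomic vectors generate a rotated copy of a group between $F$ and $I$. Such a component can be moved rigidly into $I$. It is \emph{ideal} if, in addition, its weights are mean-square limits of continuous functions of $x^\perp$. Precisely, let $\sigma(x)$ be the coset of $F$ containing $x$, and put $w_x=0$ on sites outside the component. We require that
\begin{equation}
\limsup_{R\to\infty}\frac1{v(R)}\sum_{|x|\le R}\bigl[w_x-\varphi_{\sigma(x)}(x^\perp)\bigr]^2
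\label{eq:ms}
\end{equation}
can be made arbitrarily small by a choice of continuous, compactly supported functions $\varphi_\sigma$.

\smallskip
\noindent\textbf{Theorem.} \emph{Let a structure satisfy} (A). \emph{Then the limits $\kappa_t(s)$ and $\kappa_t$ exist. If $p$ is the fraction of $G(0)$ due to atoms in icosahedral components, then}
\begin{equation}
\kappa_0(s)\le\frac{1+p}{2}\qquad\text{\emph{for every} }s>0 .
\label{eq:main}
\end{equation}
\emph{Moreover, $\kappa=1$ if and only if, almost surely, every atom lies in an ideal icosahedral component. For each $p\in[0,1]$ there is a structure with $\kappa=(1+p)/2$.}
\smallskip

The proof has five steps. We isolate the components, lift each one to a six-dimensional lattice, express $\kappa_t(s)$ through that lattice, show that only the icosahedral lattice can exceed $1/2$, and collect the contributions.

(i) \emph{Components.} Call four noncoplanar atoms a \emph{frame}. If the atoms of a frame are mutually linked, any atom linked to all four has coordinates in $K$ with respect to the frame, and any two such atoms are linked. The frame therefore lies in exactly one maximal linked set, which we call a \emph{class}. Distinct classes meet in a coplanar set. Because of the minimum distance, a plane holds $O(\rho^2)$ atoms of any ball of radius $\rho\ge1$, and the atoms on a quadric surface have density zero. The components are thus the classes of positive upper density.

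Suppose that a set $Y$ of positive upper density is linked to all the atoms $x_0,\dots,x_3$ of an arbitrary frame. We claim that $Y$ and the frame lie in one component. For $y,y_0\in Y$ we have $B(y-y_0,x_i-x_0)\in K$, so $y-y_0$ has coordinates in $K$ in the basis dual to the $x_i-x_0$. The function $|y-x_0|^2$ is a quadratic polynomial in these coordinates, with values in $K$ on $Y$. Since $Y$ lies on no quadric, ten of its points determine the coefficients through a nonsingular linear system over $K$. The coefficients, which include the Gram matrix of the dual basis, therefore lie in $K$. So the atoms of $Y$ are mutually linked, and the $x_i$ belong to their class.

Call a linked pair \emph{stray} if no component contains it, and fix a ball of radius $\rho$. By the claim, the atoms that form stray pairs with all four atoms of a frame have density zero. The ball contains finitely many frames. Hence, for all atoms $y$ outside a set of density zero, the stray partners of $y$ in the ball are coplanar. The number of stray pairs of length at most $R$ with an end in the ball is then at most $O(\rho^2)R^3+o(R^3)$. We take expectations, divide by $v(\rho)v(R)$, and let $R\to\infty$ and then $\rho\to\infty$. This shows that stray pairs contribute nothing to Eq.~(\ref{eq:kappa}).

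Next, every class has a density. We adapt an argument from percolation theory~\cite{ls}. Call an atom of a class $\rho$-interior if the class has a frame within distance $\rho$ of it. An atom is $\rho$-interior to boundedly many classes. The other atoms of a class have upper density $O(1/\rho)$, as one sees by dividing space into cubes of diameter $\rho$. Give the classes independent random signs. By the ergodic theorem, the signed count of $\rho$-interior atoms of all classes has a density almost surely. Reversing the sign of one class preserves the law, so the count for that class alone also has a density. Now let $\rho\to\infty$.

It follows that only boundedly many components have density above any given positive value. Their pairwise intersections form a translation-invariant random set of density zero, which is almost surely empty. So the components are disjoint. For each dyadic range of densities, choose one of the components in that range uniformly, and weight the outcome by their number. This writes the nonstray linked part of $\gamma$ as a countable sum of pair measures of structures that consist of a single component.

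(ii) \emph{The lattice of a component.} Let $C$ be such a component, let $x_0\in C$, and let $L$ be the $\OO$-span of $C-C$. Since $K$ is countable and the weights are positive, (A) holds almost surely for every pair in $C$. By polarization, $q$ and $B$ take values in $\OO$ on $L$. Thus $L$ lies between the $\OO$-span of the edges of a frame and its dual under $B$, and it has an $\OO$-basis $e_1,e_2,e_3$.

The conjugate of the Gram matrix $(e_i\cdot e_j)$ is positive definite. Otherwise, being nonsingular, it would give some $z\in L$ with $q(z)'<0$. By (A), no two atoms of $C$ could then differ by a multiple of $z$. Choose independent $u_1,u_2\in L$ orthogonal to $z$. The two numbers $B(x-x_0,u_j)\in\OO$ would determine $x\in C$. For $|x|\le R$ they are $O(R)$, and their conjugates are bounded by (A) and polarization. Each takes only $O(R)$ values, so $C$ would have density zero, a contradiction.

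We can therefore choose $e_i^\perp\in\mathbb{R}^3$ with the conjugate Gram matrix and set $(\sum\lambda_ie_i)^\perp=\sum\lambda_i'e_i^\perp$. Then $|u^\perp|^2=q(u)'$, and the pairs $(u,u^\perp)$ form a lattice in $\mathbb{R}^6$ whose perpendicular projection is dense. Writing $q_i=q(e_i)$ and $B_{ij}=B(e_i,e_j)$, define
\begin{align}
\Delta={}&4\det(e_i\cdot e_j)=4q_1q_2q_3+B_{12}B_{23}B_{13}\nonumber\\
&-q_1B_{23}^2-q_2B_{13}^2-q_3B_{12}^2 .
\label{eq:disc}
\end{align}
Since $(\lambda,\lambda')$, $\lambda\in\OO$, is a plane lattice of cell area $\sqrt5$, our lattice has cell volume $5^{3/2}|\Delta\Delta'|^{1/2}/4$. Its number density is
\begin{equation}
\delta_L=64\,\delta\,|\Delta\Delta'|^{-1/2}.
\label{eq:dens}
\end{equation}
For $F$ we have $\Delta=64$, so $\delta_F=\delta$.

(iii) \emph{Counting pairs.} Let $\Lambda\subset L$ be a subgroup of finite index, to be chosen in step (iv), such that $q$ modulo 2 is constant on its cosets. Mark each site $x\in x_0+L$ with a perpendicular position $x^\perp$, measured from the center of the smallest ball containing the images of the atoms. Mark it also with its coset $\sigma(x)\in L/\Lambda$, measured from a coset chosen uniformly at random. The marked structure is translation invariant, and we split it into ergodic \emph{parts}. Let $g$ denote the self-scattering of one part.

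The sites of each coset are uniformly distributed in perpendicular space, with density $\delta_\Lambda$~\cite{moody}. Together with the ergodic theorem, this gives the weak limit
\begin{equation}
\frac1{v(R)}\sum_{\substack{|x|\le R\\ \sigma(x)=\sigma}}w_x\,\psi(x^\perp)\to\delta_\Lambda\int f_\sigma(u)\psi(u)\,du
\end{equation}
for continuous $\psi$, where $0\le f_\sigma\le w_+$ has compact support. Let $A^t_{\sigma\eta}=1$ if $q(\sigma-\eta)\equiv t^2\pmod2$, and $A^t_{\sigma\eta}=0$ otherwise, with $\sigma$ and $\eta$ running over the occupied cosets. An admissible number has type $t$ exactly when it is congruent to $t^2$ modulo 2. Summing first over the distant atom of each pair, we find that the part has
\begin{equation}
\kappa_t(s)=\frac{\delta_\Lambda^2}{\delta\,v(s)\,g}\sum_{\sigma,\eta}A^t_{\sigma\eta}
\iint\limits_{|u-z|\le s}\! f_\sigma(u)f_\eta(z)\,du\,dz .
\label{eq:count}
\end{equation}
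Expanding the square in Eq.~(\ref{eq:ms}), now for the cosets of $\Lambda$, gives the value
\begin{equation}
g-\delta_\Lambda\sum_\sigma\|f_\sigma\|^2+\delta_\Lambda\sum_\sigma\|f_\sigma-\varphi_\sigma\|^2 ,
\label{eq:bessel}
\end{equation}
with $L^2$ norms. This is nonnegative for all $\varphi_\sigma$, so $\delta_\Lambda\sum\|f_\sigma\|^2\le g$. The double integral in Eq.~(\ref{eq:count}) is at most $v(s)\|f_\sigma\|\|f_\eta\|$. Hence
\begin{equation}
\kappa_0(s)\le\lambda\,\delta_\Lambda/\delta ,
\label{eq:bound}
\end{equation}
where $\lambda$ is the largest eigenvalue of $A^0$.

(iv) \emph{Arithmetic.} Let $x,y,z\in C$, put $u=x-y$ and $v=z-y$, and suppose that $B(u,v)$ is even. If $q(u)$ and $q(v)$ have types $\alpha$ and $\beta$, reduction modulo 2 shows that $q(u-v)$ has type $\alpha+\beta$. Therefore
\begin{equation}
B(u,v)\equiv2\alpha\beta\pmod4 .
\label{eq:key}
\end{equation}
Modulo 2, $q$ and $B$ give a quadratic form $\bar q$ and an alternating form $\bar B$ on $V=L/2L\cong\FF^3$. The rank of $\bar B$ is 0 or 2.

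\emph{Rank 0.} Here $\bar q=d^2$ for a linear map $d:L\to\FF$. The congruences $q(u)\equiv-d(u)^2$ and $B(u,v)\equiv2d(u)d(v)$ modulo 4 hold on $C-x_0$ by Eq.~(\ref{eq:key}). They extend to $L$ on expanding linear combinations. Take $\Lambda=\ker d$. Then $A^0$ is the identity and $q(\Lambda)\subset4\OO$, so Eq.~(\ref{eq:disc}) gives $\Delta(\Lambda)\in64\OO$. If $\Delta(\Lambda)/64$ is not a unit, Eqs.~(\ref{eq:dens}) and (\ref{eq:bound}) give $\kappa_0(s)\le1/2$.

If it is a unit, we use a classical fact: up to isometry, there is only one totally positive definite $\OO$-valued ternary form whose half-discriminant, Eq.~(\ref{eq:disc}), is a unit. Indeed, similarity classes of these forms correspond to types of maximal orders in the Hamilton quaternions over $K$, and that algebra has class number one~\cite{voight}. The similarity factor is a totally positive unit, hence a square. Applied to $q/4$, this shows that $\Lambda=F$ after a rotation. Then $B(L,F)\subset4\OO$ gives $L\subset I$.

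If the group generated by $C-C$ contains $F$, the component is icosahedral, and Eq.~(\ref{eq:bound}) gives $\kappa_0(s)\le1$. If it does not, its intersection with $F$ lies in a proper subgroup of finite index, which we use as $\Lambda$ instead. Each coset of $F$ contains at most one occupied coset of this subgroup. So $A^0$ is again the identity, and $\kappa_0(s)\le1/2$.

\emph{Rank 2.} The radical of $\bar B$ is a line $\langle e\rangle$. Its preimage $L_0\subset L$ has index 16. Take $\Lambda=2L_0$, of index 1024, so that
\begin{equation}
\delta_\Lambda/\delta=\tfrac1{16}|\Delta\Delta'|^{-1/2}\le\tfrac1{16}.
\end{equation}
If two atoms differ by $v=z-y\in2L$, then $q(v)$ has type 0. By Eq.~(\ref{eq:key}), $B(x-y,v)\in4\OO$ for all $x\in C$, and so $v\in\Lambda$. The occupied cosets of $\Lambda$ therefore correspond one to one with the points of the image $U$ of $C$ in $V$. We show that $\lambda\delta_\Lambda/\delta\le7/16$ in each of four cases. We use repeatedly that a quadratic form on $\FF^2$ with nonzero polar form vanishes on at most two lines, that is, at no more than seven points. We also use that $\lambda$ is at most the largest row sum of $A^0$.

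In the first two cases, no two points of $U$ differ by a multiple of $e$, so $|U|\le16$. If $\bar q(e)=0$, then $\bar q$ descends to the plane $V/\langle e\rangle$, into which $U$ injects. Hence $\lambda\le7$.

If $\bar q(e)\ne0$, the identity
\begin{equation}
\bar q(u+ce)=\bar q(u)+c^2\bar q(e)
\label{eq:line}
\end{equation}
shows that $\bar q$ has exactly one zero on each line parallel to $e$. These 16 zeros form five lines through the origin, at most two of them in any plane. A nontrivial additive character of $V$ has the form $(-1)^{\operatorname{Tr}\xi(u)}$, with $\xi\ne0$ linear. Its sum over the zeros is $4m-4\le4$, where $m\le2$ counts the lines in $\ker\xi$. Convolution with the zero set on $V$ thus has eigenvalue 16 on the constants, and all its other eigenvalues are at most 4. For real $h$ supported on $U$,
\begin{equation}
\langle h,A^0h\rangle\le4\|h\|^2+\tfrac{12}{64}\Bigl(\sum h\Bigr)^2\le7\|h\|^2 .
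\end{equation}
Again $\lambda\le7$.

In the other two cases, there are atoms $y,z$ with $v=z-y\in L_0\setminus2L$. If $q(v)$ is even, it is divisible by 4, being admissible. Complete $v$ to a basis modulo $2L$. Equation~(\ref{eq:disc}) then shows that $4$ divides $\Delta$, so $\delta_\Lambda/\delta\le1/64$. Since $\bar q(e)=0$, the form $\bar q$ has at most 28 zeros, and $\lambda\delta_\Lambda/\delta\le28/64$.

Finally, let $q(v)$ be odd. By Eq.~(\ref{eq:key}), the quadratic form
\begin{equation}
u\mapsto q(u)q(v)+[B(u,v)/2]^2\pmod 2
\end{equation}
vanishes on $C-y$. It has polar form $q(v)\bar B$ and vanishes at $v$, so it descends to $V/\langle e\rangle$. Hence $U$ meets at most seven lines parallel to $e$. By Eq.~(\ref{eq:line}), each of these lines contributes at most one entry to a row of $A^0$. So $\lambda\le7$, which completes the last case.

(v) \emph{Collecting the parts.} The minimum distance bounds each part's sum in Eq.~(\ref{eq:kappa}) by $O(R^3)g$, so the limit $R\to\infty$ can be taken part by part. With the choices of $\Lambda$ above, $\|A^t\|\delta_\Lambda/\delta\le4$, so the same holds for $s\to0$. Thus $\kappa_t(s)G(0)$ is the total of $\kappa_t(s)g$ over all parts. Icosahedral parts have $\kappa_0(s)\le1$, the other parts have $\kappa_0(s)\le1/2$, and atoms outside components contribute nothing. This proves Eq.~(\ref{eq:main}).

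For an icosahedral part we may take $L=I$ and $\Lambda=F$. Letting $s\to0$ in Eq.~(\ref{eq:count}) gives
\begin{equation}
\kappa_t\,g=\delta\sum_{\sigma\in\FF}\langle f_\sigma,f_{\sigma+t}\rangle .
\label{eq:overlap}
\end{equation}
By Eq.~(\ref{eq:bessel}), the infimum of the mean-square error (\ref{eq:ms}) is $(1-\kappa)g$. The part is therefore ideal exactly when it has $\kappa=1$. Together with Eq.~(\ref{eq:main}), this proves the second assertion.

For sharpness, take the cubic module spanned over $\OO$ by $\sqrt2(1,1,0)$, $\sqrt2(1,0,1)$ and $\sqrt2(0,1,1)$. Its squared lengths lie in $4\OO$, and it has $\Delta=128$. A cut-and-project set on this module, with a spherical window, satisfies (A) and has $\kappa=1/2$ by Eqs.~(\ref{eq:dens}) and (\ref{eq:count}). It is not icosahedral, since $F$ and $I$ have $\Delta=64$ and $16$, up to units. Mixing it with an ideal icosahedral structure gives $\kappa=(1+p)/2$ for any $p$. \hfill$\square$

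\begin{table}
\caption{Outcomes for a pattern that satisfies (A). Here $n$ is the number of $t\in\FF$ with $\kappa_t=1$.}
\label{table:results}
\begin{tabular}{c|c|l}
$\kappa$ & $n$ & Conclusion\\
\hline
$\le1/2$ & -- & None; a cubic quasicrystal attains $1/2$\\
$>1/2$ & -- & Icosahedral fraction at least $2\kappa-1$\\
\hline
1 & 1 & Ideal, FCI\\
1 & 2 & Ideal, SI\\
1 & 4 & Ideal, BCI\\
\end{tabular}
\end{table}

\textit{Results.} Table~\ref{table:results} summarizes the test. No periodic crystal passes it, however large its cell. A component of a crystal would contain two atoms separated by a period $\ell$, and the conjugates of $|m\ell|^2$, $m\in\mathbb{Z}$, would violate (A). Substantial disorder is tolerated. If the atoms of a model are kept independently with probability $c$, then $\kappa=c$, so the test succeeds for all $c>1/2$.

Every model satisfies (A), and each of its members is an ideal icosahedral component. Here the interatomic vectors generate a group containing $F$, because they include all elements of $F$ with sufficiently small perpendicular image. Since (A) and $\kappa$ depend only on the pattern, we obtain the following.

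\smallskip
\noindent\textbf{Corollary 1.} \emph{Any structure with the powder pattern of a model is a union of ideal icosahedral components. The pattern determines the Bravais class of their common periods. It also determines the unit $a$ up to a power of $\tau$, and every line has}
\begin{equation}
Q^2=\frac{\pi^2}{5a^2}(N+M\tau)
\label{eq:index}
\end{equation}
\emph{with $N+M\tau$ admissible.}
\smallskip

To see the claim about periods, note that when $\kappa=1$, Eq.~(\ref{eq:overlap}) makes $(1-\kappa_t)G(0)$ the total of $\frac\delta2\sum_\sigma\|f_\sigma-f_{\sigma+t}\|^2$ over the parts. So $\kappa_t=1$ exactly when the coset $t$ is a period of every component. These $t$ form a subgroup of $\FF$ of order 1, 2 or 4, which corresponds to FCI, SI or BCI.

For the unit, suppose that (A) and $\kappa=1$ hold for both $a$ and $\tilde a$. Finitely many $\tilde a$-components cover all atoms except a set of arbitrarily small density. One of them therefore shares a frame with any given $a$-component. It follows that $a^2/\tilde a^2\in K$ and that the two components coincide. Their $\OO$-span is a rotated copy of $aF$ or $aI$, and also of $\tilde aF$ or $\tilde aI$. The modules $F$ and $I$ are not similar, because the values of $q$ and $B$ generate the same ideal on $F$ but not on $I$. Comparing ideals then shows that $a^2/\tilde a^2$ is a unit. It is totally positive by (A), so $a/\tilde a$ is a power of $\tau$.

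For the lines, weights that are continuous functions of $x^\perp$ diffract only on the reciprocal module~\cite{bm}. For the period lattice $F$, this consists of the wave vectors $\pi u/(\sqrt5\,a)$ with $u\in I$. The square root of the intensity in a bounded set of wave vectors is a seminorm in the scattering density, bounded by a constant times the root-mean-square weight. The restriction on the lines therefore passes to ideal components and to their unions, which gives Eq.~(\ref{eq:index}).

Replacing $a$ by $\tau a$ preserves (A) and $\kappa$, and multiplies the least allowed $D$ by $\tau$. Exactly one passing unit thus has $1\le D<\tau$. This choice assigns unique indices $(N,M)$ to every line. Unlike the standardization of Ref.~\cite{lu}, it involves no adjustable weight.

For one family of quasicrystals the pattern determines everything.

\smallskip
\noindent\textbf{Corollary 2.} \emph{Let $X_0$ consist of atoms of unit weight on $\Gamma=F$, $P$ or $I$, selected by a spherical window $W$. Any structure of atoms of unit weight with the powder pattern of $X_0$ is a mixture of rotated copies of $X_0$.}
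\smallskip

Indeed, all squared distances in such a structure $X$ lie in $K$. By the theorem, $X$ is a single icosahedral component whenever it is nonempty. Only the types present in $\Gamma$ occur, so $X\subset\Gamma$ after a rigid motion. The convex hull $H$ of its perpendicular image has diameter at most that of $W$. Uniform distribution and the isodiametric inequality bound the density of $X$ by $\delta_\Gamma|H|\le\delta_\Gamma|W|$. The mean density is $G(0)=\delta_\Gamma|W|$, so equality holds almost surely, and $H$ is a ball congruent to $W$. The vacant sites with $x^\perp\in H$ form a translation-invariant random set of density zero, so there are none. Finally, translation invariance makes the position of the cut uniform.

These conclusions survive small errors in the data.

\smallskip
\noindent\textbf{Corollary 3.} \emph{Fix $r_0$, $w_\pm$, a model obeying these bounds with pattern $S_0$, and $\rho,\epsilon>0$. There are $\eta>0$ and finitely many smooth radial functions $h_i$, of bounded support in $Q$, with the following property. Suppose that a structure $X$ has $|\int h_i(S-S_0)|<\eta$ for all $i$. Then $X$ can be coupled to a union of ideal icosahedral components with pattern exactly $S_0$, so that with probability at least $1-\epsilon$, every atom of either structure within distance $\rho$ of the origin has a partner in the other whose position and weight agree to within $\epsilon$.}
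\smallskip

Otherwise, there would be structures $X_m$ that violate the conclusion and match the first $m$ members of a countable dense family of test functions to within $1/m$. The bounds $r_0$ and $w_\pm$ make the set of laws weakly compact. Each $\int hS$ is continuous on this set, being the expectation of a pair sum with a rapidly decaying kernel. A subsequence of the $X_m$ therefore converges to a structure with pattern $S_0$, to which Corollary 1 applies. Weak convergence supplies the required coupling for large $m$, a contradiction.

Several questions remain open. The range and resolution required by Corollary 3 are finite but not explicit, and laboratory use would need both explicit values and a treatment of thermal motion. Models with atoms exactly at edge midpoints lie outside our class, and the test may miss them. For nonspherical windows, we determine the module and the Bravais class but not the shape or point symmetry of the windows. It would be interesting to know whether the triacontahedral window of the rhombohedral tiling is also fixed by its powder pattern, and whether decagonal order has a comparable threshold.

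\end{document}
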